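\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{The Exact Mass Exponent of Invasion Percolation Between Two Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mass $M$ taken by non-trapping invasion percolation on its way from an injection site to an extraction site at distance $r$. When the pressure $p_e$ at the extraction site is below the threshold $p_c$, simulations have indicated a law $P(M)\sim M^{-\alpha}$ with $\alpha=1.39\pm0.03$. We prove that, on the triangular lattice, the probability of a finite mass of at least $m$ is $r^{3/4}m^{-41/91+o(1)}$. The exact exponent is therefore $\alpha=132/91=1.4505\ldots$. We also prove that $\alpha=96/91$ at $p_e=p_c$, and that the crossover occurs at a mass $(p_c-p_e)^{-91/36}$, where the tail drops by a factor $r^{3/4}(p_c-p_e)$. The main step is to show that the invasion avoids a neighboring critical cluster up to distance $n$ with probability at most $n^{-41/48+o(1)}$. We obtain this bound for every growth rule that cannot see ahead, by reducing it to the sign of a hypergeometric function.
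\end{abstract}
\maketitle

\section{Introduction}

When one fluid slowly displaces another in a porous rock, capillary forces decide which pore is filled next. This is the situation in an oil field flooded from an injection well. There, a quantity of practical interest is the amount of fluid that has entered the rock when it first appears at the extraction well. The disorder of the pore space makes this amount fluctuate over many orders of magnitude.

Invasion percolation (IP) is the standard model of such a displacement \cite{Chandler,WW}, and its relation to ordinary percolation in the plane is well understood. The invaded weights settle at the percolation threshold \cite{CCN}, and the invaded region has the volume growth of a critical cluster \cite{Jarai}. It consists of ponds joined by outlets, whose sizes are controlled by near-critical percolation \cite{BJV,DSV}, and it has a scaling limit \cite{GPS}. That limit is not expected to be conformally invariant. Moreover, arm events with a single invaded arm can differ from their critical counterparts by a power \cite{DHS}.

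The problem with two wells was posed by Ara\'ujo {\it et al.} \cite{Araujo}, who simulated it on the square lattice. They found a mass distribution $P(M)\sim M^{-\alpha}$, with an exponent that depends on the pressure $p_e$ at the extraction site. For $p_e=p_c$ they explained their data by the relation $\alpha=\tau_F-1$, where $\tau_F$ is the Fisher exponent, and they proposed that the crossover is set by the correlation length. For $p_e=0$ they measured $\alpha=1.39\pm0.03$. Lee \cite{Lee} extended the simulations to three and four dimensions. We know of no derivation of this second exponent.

In this work we determine it exactly on the triangular lattice, together with the dependence on the distance between the wells. Two mechanisms compete. A large mass may be caused by a single nearly critical pore close to the wells, or by an invasion front that travels far alongside the cluster of the extraction site without touching it. The first is easy to evaluate. The second involves a single invaded arm, so the known arm exponents do not determine it, and most of our effort goes into bounding it. In Sec.~II we define the model and list the known facts that we use. In Sec.~III we state and prove the results, and in Sec.~IV we discuss their scope.

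\section{The Model}

We draw the sites of the triangular lattice as hexagons. The threshold is $p_c=1/2$. The extraction site $y$ is the origin, and $|v|$ is the graph distance from $v$ to $y$. We write $B_n$ for the set $|v|\le n$ and $\partial B_n$ for the set $|v|=n$, rounding radii to integers. The injection site $x$ has $|x|=r\ge2$.

The sites $v\ne y$ carry independent weights $U_v$, uniform on $[0,1]$, and $U_y=p_e\le1/2$. At first only $x$ is invaded. Each step adds the site of least weight among those adjacent to the invaded set. The mass $M$ is the number of invaded sites when $y$ is taken, and $M=\infty$ if this never happens. In a finite box, realizations with $M=\infty$ reach the border and belong to the bump at large masses seen in Ref.~\cite{Araujo}.

A site is $p$-open if $U_v<p$ and $p$-closed otherwise. The letters $c,C$ denote positive constants whose values may change. Besides the FKG and BK inequalities, we use the following facts.

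(A) {\it Correlation length} \cite{Kesten,SW,Nolin}. We have $L(p)=|p-1/2|^{-4/3+o(1)}$, and the Russo--Seymour--Welsh (RSW) bounds hold uniformly below $L(p)$. For $p<1/2$, an open path of diameter at least $k$ starts from a given site with probability at most $Ce^{-ck/L(p)}$. The same holds for closed paths when $p>1/2$.

(B) {\it Arms} \cite{Kesten,SW,LSW1,Nolin}. Let $\pi_1(k,n)$ and $\pi_4(k,n)$ be the probabilities that $B_n\setminus B_k$ is crossed by one open arm and by four alternating arms. For $n\le L(p)$ and any $\gamma>0$, they are within a factor $C_\gamma(n/k)^\gamma$ of $(k/n)^{5/48}$ and $(k/n)^{5/4}$. Arms can be separated, and then extended by RSW paths, at constant cost. If $q>1/2$ and $n\le L(q)$, the bound $C\pi_4(1,n)$ remains valid when the open arms need only be $q$-open and the closed arms $(1-q)$-closed (near-critical stability \cite{DSV,GPS}).

(C) {\it Volumes} \cite{KestenIIC}. For $k\le L(p)$, the number of sites of $B_k$ with an open arm of length $k$ has $j$th moment at most $C_j[k^2\pi_1(1,k)]^j$. By RSW and the second moment method, it follows that with probability at least $c$ the annulus $B_k\setminus B_{k/4}$ contains an open circuit joined within it to $ck^2\pi_1(1,k)$ sites.

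(D) {\it Conformal invariance} \cite{Smirnov,CN,KS,SW,Werner}. For a finite connected set $H\ni y$ of hexagons, let $D_H$ be the unbounded component of its complement. Let $g_H$ map $D_H$ conformally onto $\{|z|>1\}$, with $g_H(z)\sim z/\mathrm{cap}(H)$ at infinity. The Euclidean radius of $H$ lies between $\mathrm{cap}(H)$ and $4\,\mathrm{cap}(H)$. The {\it length} of a boundary arc always means the length of its image under $g_H$. As $\mathrm{cap}(H)\to\infty$ and $L(p)/\mathrm{cap}(H)\to\infty$, the following hold.

(D1) Crossing probabilities are given by Cardy's formula. In particular, an open path leaves an arc of length $\ell$ and travels a distance $1$ in the $g_H$ plane with probability at most $C\ell^{1/3}+o(1)$. Such a path reaches $|g_H|=4$ with probability at least $c\ell^{1/3}-o(1)$.

(D2) A ring around $H$ that is conformally equivalent to $\{1<|z|<e^\lambda\}$ contains an open circuit around $H$ with probability $\phi(\lambda)+o(1)$. The function $\phi$ is continuous, positive and nondecreasing, and $\phi(0+)=0$.

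(D3) Declare one boundary arc open and the rest closed, and explore the cluster of that arc along its interface. In the $g_H$ plane, the explored hull converges to that of radial SLE$_6$, started at one end of the arc, aimed at infinity, and stopped when the other end is cut off.

These limits hold for domains converging in the Carath\'eodory sense. They are therefore uniform in $H$, because the rescaled maps $g_H^{-1}$ form a normal family. We follow interfaces only in bounded regions, where they are built from chordal pieces as in Refs.~\cite{SW,Werner}. The statements are usually made at $p=1/2$. They persist in our regime because crossing probabilities of polygons keep their critical limits \cite{Kesten,NW}, and these limits and RSW are the only inputs needed.

\section{Results and Discussion}

Our main result describes the tail of the mass on both sides of the crossover.

\medskip\noindent{\bf Theorem.} {\it Fix $\delta>0$. As $m\to\infty$, uniformly in $2\le r\le m^{48/91-\delta}$ and in $p_e$,}
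\begin{align}
\PP(m\le M<\infty)&=r^{3/4}\,m^{-41/91+o(1)} &&\text{if } p_c-p_e\ge m^{-36/91+\delta},\label{off}\\
\PP(m\le M<\infty)&=m^{-5/91+o(1)} &&\text{if } 0\le p_c-p_e\le m^{-36/91-\delta}.\label{crit}
\end{align}

Since the tail exponent is $\alpha-1$, every fixed $p_e<p_c$ gives
\begin{equation}
\alpha=\frac{132}{91}=\tau_F+\sigma-1,
\end{equation}
where $\tau_F=187/91$ and $\sigma=36/91$ are the usual percolation exponents. At $p_e=p_c$ we get $\alpha=96/91$. The crossover mass is $(p_c-p_e)^{-91/36+o(1)}$, as proposed in Ref.~\cite{Araujo}. The two branches do not meet there: at this mass, Eq.~(\ref{off}) lies below Eq.~(\ref{crit}) by a factor $r^{3/4}(p_c-p_e)$, up to $m^{o(1)}$.

One can understand Eq.~(\ref{off}) as follows. A mass $m$ corresponds to a radius $n=m^{48/91}$. About $r^{3/4}$ sites near the wells can act as the gate to $y$. The weight of the gate falls in the critical window with probability $n^{-3/4}$, and the cluster that must be filled first reaches distance $n$ with probability $n^{-5/48}$. The product is $r^{3/4}n^{-41/48}$. Integration over a critical window is a familiar idea from the theory of invasion bursts \cite{Roux}.

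The difficulty is to exclude gates far from the wells. These require the invasion to avoid an open arm from $y$ over many scales. Ignoring the invaded arm leaves only the three-arm exponent $2/3$, which is smaller than $41/48$. The following estimate closes the gap.

Let $S_N$ be the invaded set when it first meets $\partial B_N$, the process being continued beyond $y$ if necessary. Let $E_p(k,N)$ be the event that some $p$-open cluster of the annulus $B_N\setminus B_k$ crosses it, and neither meets $S_N$ nor is adjacent to it. This event depends only on the weights in $B_N$.

\medskip\noindent{\bf Proposition.} {\it There is a constant $C$ with the following property. For each $K\ge16$ there is $\Lambda$ such that, if $k\ge\max(r,\Lambda)$, $N=Kk$ and $L(p)\ge\Lambda N$, then}
\begin{equation}
\PP\big(E_p(k,N)\mid\text{weights in }B_k\big)\le CK^{-41/48}.\label{avoid}
\end{equation}

We first deduce the Theorem, using a parameter $\gamma>0$ that is small compared with $\delta$ and is sent to zero at the end.

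\medskip\noindent{\it Lower bounds.}
Let $p\le1/2$. Suppose that a $p$-open cluster $\mathcal C$ of the lattice without $y$ contains either $x$, or a circuit that surrounds $x$ but not $y$. The invasion meets $\mathcal C$ before $y$, and then takes only $p$-open sites until $\mathcal C$ is exhausted. We have $|\mathcal C|<M<\infty$ in each of two situations:

(a) $p>p_e$, the cluster $\mathcal C$ is not adjacent to $y$, and a site $v$ of weight $p$ adjacent to $\mathcal C$ is joined to $y$ by a $p$-open path;

(b) $p=p_e$ and $\mathcal C$ is adjacent to $y$.

\noindent Indeed, $y$ cannot be taken before $\mathcal C$ is exhausted. In (a) the path leading to it would belong to $\mathcal C$, and in (b) it is not $p$-open. Afterwards no weight above $1/2$ is needed to reach $y$, and critical clusters are finite.

Put $n=m^{48/91+\gamma}$. In regime (\ref{off}), take $p\in[1/2-n^{-3/4-\gamma},1/2]$, so that $p>p_e$ and $L(p)\ge n$. For large $r$, take $v$ with $r/5\le|v|\le r/4$ and $U_v=p$. We require, at level $p$:
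\begin{itemize}
\item a closed circuit through $v$ around $y$, inside $B_{r/3}$;
\item open paths from $v$ to $y$ and from $v$ to $\partial B_n$;
\item an open circuit around $x$, within distance $r/3$ of it and joined to the second path;
\item the event in (C) with $k=n$.
\end{itemize}
By (B) and (C), this has probability at least $c\pi_4(1,r)\pi_1(1,r)\pi_1(r,n)$. It implies (a) with $|\mathcal C|\ge m$. The events for different $v$ are disjoint, since $U_v$ is the level at which $y$ becomes connected to $\partial B_n$. Summing over $v$ and integrating over $p$ gives $r^{3/4}n^{-41/48-O(\gamma)}$. For bounded $r$ we prescribe a shortest path from $x$ to $y$, let $v$ be its site next to $y$, and close the other neighbors of $y$, at constant cost.

In regime (\ref{crit}) we have $L(p_e)\ge n$. We require only a $p_e$-open arm from a neighbor of $y$ to $\partial B_n$, joined to the circuit around $x$ (or to $x$, for bounded $r$), together with the event in (C). This implies (b) and has probability at least $c\pi_1(1,n)$. Both lower bounds follow.

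\medskip\noindent{\it Upper bounds.}
Let $\rho$ be the largest $|v|$ among the sites invaded up to $y$. Consider a large $n$ with $r\le n^{1-3\gamma}$. We write $\lesssim$ for an inequality up to a factor $C_\gamma n^{O(\gamma)}$, and call a probability negligible if it is smaller than every power of $n$. For $n^{3\gamma}\le d\le n$ set
\[
q(d)=\tfrac12+(n^\gamma/d)^{3/4},\qquad p_+=q(n),\qquad p_-=1-q(n).
\]
Then $dn^{-2\gamma}\le L(q(d))\le dn^{-\gamma/2}$.

By (A), outside a negligible event, no $p_-$-open path crosses $B_n\setminus B_{n/2}$, and for no $d$ does a $q(d)$-closed circuit of diameter at least $d/8$ surround $x$. When a $q(d)$-closed site is invaded, the whole boundary of the invaded set is $q(d)$-closed. Hence we may assume that
\begin{equation}
\text{once the invaded set has diameter }d/8,\text{ only }q(d)\text{-open sites are invaded.}\label{level}
\end{equation}

First we pass from mass to radius, in the manner of Ref.~\cite{Jarai}. By (\ref{level}), an invaded site at distance between $d$ and $2d$ from $x$ has a $q(d)$-open arm of length $dn^{-2\gamma}$. Cover these sites by balls of that radius, apply (C) with a high moment, and sum over dyadic $d\ge n^{1/2}$. The sites closer to $x$ number at most $Cn$. We find that the event $\{\rho<n,\ M>n^{91/48+6\gamma}\}$ is negligible. It therefore suffices to prove
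\begin{equation}
\PP(n\le\rho<2n,\ M<\infty)\lesssim r^{3/4}n^{-41/48}+n^{-5/48}\,\mathbf 1_{\{p_e\ge p_-\}}\label{radius}
\end{equation}
and to sum over dyadic $n\ge m^{48/91-O(\gamma)}$. The indicator vanishes in regime (\ref{off}), and in regime (\ref{crit}) the first term is at most $n^{-5/48}$.

On the event in (\ref{radius}), consider the sites invaded after the first visit to $\partial B_{n/2}$, up to and including $y$. Let $v$ be the one of largest weight, and put $p=U_v$. These sites contain a crossing of $B_n\setminus B_{n/2}$, so $p\ge p_-$, and (\ref{level}) gives $p<p_+$. Let $S$ be the invaded set just before $v$ is taken. Every site on the boundary of $S$ is $p$-closed.

Let $w$ be the last site of $S$ with weight above $p$, or $w=x$ if there is none. It was invaded no later than the first visit to $\partial B_{n/2}$. At that step the other boundary sites all had weights above $p$. The sites of $S$ invaded from $w$ onwards therefore form a connected set $S'$, which is adjacent to $v$, meets $\partial B_{n/2}$, and is $p$-open except for $w$.

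One exceptional site costs an arm at most a factor $C\log n$: we sum over the dyadic annulus that contains it, and discard that annulus. If $v=y$, the arm in $S'$ thus gives the second term of (\ref{radius}).

If $v\ne y$, the sites invaded after $v$ contain a $p$-open path from $v$ to $y$, and none of them is adjacent to $S$. Fix $v$ and condition on $U_v=p$. Three events must occur in disjoint regions.

(i) Let $b=\min(|v|/2,n^{1-3\gamma})$. There is a $p$-open arm from $y$ to distance $\min(b,2r)$, and $E_p(k,N)$ holds whenever $2r\le k<N\le b$. Choose $K$ with $C\le K^\gamma$ in (\ref{avoid}), and apply it to successive annuli. For $b>2r$ we get $r^{-5/48}(r/b)^{41/48}$. In all cases the probability is
\[
\lesssim|v|^{-5/48}\min(1,r/|v|)^{3/4}.
\]

(ii) Let $d_v=\min(|v|,|v-x|)/4$, and suppose $d_v\ge n^{3\gamma}$. Two arms leave $v$: the path to $y$, and a path in $S$ to $x$. By (\ref{level}), both are $q(d_v)$-open up to distance $d_vn^{-2\gamma}$. The boundary of $S$ separates them on both sides by $p$-closed arms. By (B), the probability is $\lesssim d_v^{-5/4}$. This bound is trivial for smaller $d_v$.

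(iii) If $|v|<n/4$, a path in $S'$ crosses $B_{n/2}\setminus B_{2|v|}$. The probability is $\lesssim(|v|/n)^{5/48}$, which is again trivial for larger $|v|$.

We multiply these bounds, sum over $v\in B_{2n}$, and integrate over $p\in[p_-,p_+]$. The result is
\[
\lesssim n^{-3/4-5/48}\sum_v d_v^{-5/4}\min(1,r/|v|)^{3/4}.
\]
Each dyadic annulus contributes at most $Cr^{3/4}$ to the sum. This proves (\ref{radius}), and with it the Theorem, given the Proposition.

\medskip\noindent{\it The invasion as a search.}
To prove the Proposition we keep only two features of the invasion. It cannot see the sites that it has not reached, and an arm that it avoids must also avoid every open cluster that it touches. From now on we write
\[
\zeta=41/48,\qquad T=\log K,
\]
and open means $p$-open. No constant depends on $K$, and $o(1)$ refers to $\Lambda\to\infty$ at fixed $K$.

On $E_p(k,N)$, the avoided cluster contains a cluster $\mathcal C$ of $B_{2k}\setminus B_k$ that crosses this smaller annulus. By RSW and BK, the expected number of such crossing clusters is bounded. We may therefore sum over $\mathcal C$, and condition on a given $\mathcal C$ being a cluster. This reveals only the set $Z$ formed by $\mathcal C$ and its closed neighbors in the annulus. The invasion avoids $Z$, and the avoided cluster contains an open path from $Z$ to $\partial B_N$ outside $Z\cup B_k$. We call this path {\it the arm}.

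A {\it search} enlarges a revealed set $R$, initially $B_k$, in steps. In each step it picks an unrevealed site adjacent to $R$, using only what has been revealed and independent randomness. It adds that site to $R$. If the site is open, it also adds the cluster of that site among the unrevealed sites, and the unrevealed neighbors of this cluster. The search may end at any time.

The invasion defines a search: we make a step whenever it needs the weight of an unrevealed site. The values of the weights, given which sites are open, serve as the independent randomness. We end this search if the invasion enters $Z$, and otherwise at the first step $j_*$ at which $R$ meets $\partial B_{N/4}$. On $E_p(k,N)$, the arm is still unrevealed after step $j_*-1$.

Put $H=R\cup Z$ and $t=\log[\mathrm{cap}(H)/k]$. Within a step, we reveal the cluster by first exploring its interface, one hexagon at a time. The part of $\partial D_H$ that lies on the open sites of the current cluster is an arc, which we call {\it active}. By Beurling's estimate, one hexagon increases $t$ and the length of the active arc by at most $o(1)$.

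Cut the part of the initial $\partial D_H$ that lies on $Z$ into $O(1/\iota)$ arcs of length at most $\iota$, a constant fixed below. Let $I$ be one of them. The portion of $I$ that remains on $\partial D_H$ is always an arc. Indeed, two of its points can be joined by a crosscut of $D_H$, and the connected set $R$ cannot enter the pocket that this crosscut closes off over $I$. The length $\ell$ of this portion never increases.

We will show that $e^{\zeta t}\ell^{1/3}$ does not grow on average. The first ingredient concerns a single cluster in the continuum. Let $J$ and $I$ be arcs of the unit circle with disjoint interiors and lengths $\eta$ and $\ell$. Run radial SLE$_6$ towards infinity from one end of $J$, with logarithmic capacity as time, until the time $\tau$ when the other end is cut off. Let $\ell_\tau$ be the length of what remains of $I$, and set
\[
u_I=\EE\big[e^{\zeta\tau}(\ell_\tau/\ell)^{1/3}\big].
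\]

\medskip\noindent{\bf Lemma 1.} {\it There is $c_1>0$ such that, for each small enough $\eta$, there is $\iota>0$ with $u_I\le1-c_1\eta^{1/3}$ for all $\ell\le\iota$, wherever $I$ lies.}

\medskip
The second ingredient says that a search cannot creep forward using only small clusters.

\medskip\noindent{\bf Lemma 2.} {\it Start a search from any state with $t\le T$ and an active arc shorter than $\eta$. Let $\Delta$ be the increase of $t$ until the active arc reaches length $\eta$, or $t$ exceeds $T$, or the search ends. If $\eta$ is small and $\Lambda$ is large, then $\EE e^{\zeta\Delta}\le1+C\eta^{2/3}$, with $C$ independent of $\eta$.}

\medskip\noindent{\it Proof of the Proposition.}
Let $\Psi=e^{\zeta t}\ell^{1/3}$ as long as $t\le T$ and $\ell\ge e^{-3T}$, and let $\Psi=0$ afterwards. Divide the search into rounds. A round runs until the active arc reaches length $\eta$, and then completes the current step. If the search ends before the arc reaches this length, we assign the round the final value $0$.

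Apply Lemma 2 to the first part of a round, and Lemma 1 with (D3) to the second. The cutoffs in $\Psi$ make the passage to the limit uniform. In conditional expectation, a round multiplies $\Psi$ by at most
\[
(1+C\eta^{2/3})\big(1-c_1\eta^{1/3}+o(1)\big).
\]
Fix $\eta$ so small that this is at most $1-c_1\eta^{1/3}/2$ for large $\Lambda$, and then fix $\iota$. Neither depends on $K$. The expected values of $\Psi$ at the ends of the rounds decay geometrically. During the first part of a round, $\Psi$ grows by at most $e^{\zeta\Delta}$. Therefore
\begin{equation}
\EE\sup_j\Psi_j\le C,\label{sup}
\end{equation}
where the subscript $j$ denotes the value after step $j$.

Suppose that the arm starts from $I$. If $\ell_j<e^{-3T}$ for some $j<j_*$, then at the first such step (D1) bounds the conditional probability of the arm by $Ce^{-T}$.

Otherwise, suppose that $i\le t_{j_*-1}<i+1$ for an integer $i\in[-1,T]$. Let $j$ be the first step with $t_j\ge i$, so that $t_j<i+1$. Given the search up to that step, two independent events must occur. First, the arm reaches the curve $|g_{H_j}|=2$, which lies inside $B_{Cke^i}$ and inside $B_N$. This has probability at most $C\ell_j^{1/3}\le Ce^{-\zeta i}\Psi_j$. Second, the annulus between the radii $Cke^i$ and $N/4-1$, if it is nonempty, is crossed by two distinct clusters, namely that of the arm and that of step $j_*$. By (B), this has probability at most $Ce^{i-T}$.

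Summing over $I$ and $i$, and using (\ref{sup}) and $\zeta<1$, we obtain the bound
\[
Ce^{-T}+C\sum_{-1\le i\le T}e^{-\zeta i}e^{i-T}\le Ce^{-\zeta T},
\]
which is (\ref{avoid}). It remains to prove the two lemmas.

\medskip\noindent{\it Proof of Lemma 2.}
Let $\lambda\in(0,1]$ maximize $\phi(\lambda)-\phi(1)\lambda/2$. Then
\begin{equation}
\phi(\lambda-h)\le\phi(\lambda)-ch\qquad(0\le h<\lambda).\label{phi}
\end{equation}
Let $H$ be the starting set, and let $\mathcal L$ be the curve $|g_H|=e^\lambda$. The event that an open circuit of $D_H$ surrounds $H$ inside $\mathcal L$ has probability $\phi(\lambda)+o(1)$.

Choose a constant $h_0$ so small that an increase of $t$ by $2h_0$ keeps the revealed set within $|g_H|\le e^{\lambda/2}$. Stop the search also when $t$ has increased by $h_0$. Let $H'$ and $\Delta'$ be the set and the increase at the stopping time. No completed cluster can contain the circuit, since its active arc would have grown to the whole circle. Two possibilities remain.

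The circuit may be disjoint from $H'$. By Gr\"otzsch's inequality, the ring between $H'$ and $\mathcal L$ has modulus at most $\lambda-\Delta'$. This possibility thus has conditional probability at most $\phi(\lambda-\Delta')+o(1)$.

Alternatively, the circuit meets the revealed open sites of the current cluster. The rest of $\partial D_{H'}$ is connected to $H$ off the circuit, so it lies inside the circuit. One of the excursions of the circuit from the active arc must then pass over the antipodal point in the $g_{H'}$ plane. It supplies two disjoint open arms from that arc to distance $1$. By BK and (D1), this has conditional probability at most $C\eta^{2/3}+o(1)$.

Taking expectations and using (\ref{phi}), we get $\EE\Delta'\le C\eta^{2/3}$. Let $Y$ be the supremum of $\EE e^{\zeta\Delta}$ over starting states and searches. It is finite because of the cutoff $T$. Restarting on the event $\Delta'\ge h_0$ gives $Y\le1+C\eta^{2/3}+C\eta^{2/3}Y$, and the lemma follows.

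\medskip\noindent{\it Proof of Lemma 1.}
We begin with three elementary bounds, then find the first correction in $\eta$ exactly, and finally determine its sign.

The length of the active arc has drift $\cot(\eta_t/2)\le2/\eta_t$ and variance $6$ per unit time. Comparison with a Bessel process of dimension $5/3$ gives
\begin{equation}
\PP(\tau>t)\le C(\eta/\sqrt t)^{1/3}.\label{bessel}
\end{equation}

Next, uniformly in both arcs,
\begin{equation}
\EE\big[(\ell_\tau/\ell)^{1/3};\ i\le\tau<i+1\big]\le Ce^{-i}.\label{tail}
\end{equation}
To see this for $i\ge2$, approximate the exterior of the disk by critical percolation. Given the cluster of $J$, with $\tau\ge i$, an open path outside it joins $I$ to radius $e^i$ with probability at least $c\ell_\tau^{1/3}$, by (D1). Together, the path and the cluster give an arm from $I$ to radius $2$, and four arms from radius $3$ to radius $e^i$. These events are independent, and in the limit their joint probability is at most $C\ell^{1/3}e^{-i}$.

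Thus $u_I$ is bounded. By (\ref{bessel}) and the Markov property at time $1$, dropping the factor $e^{\zeta\tau}$ changes $u_I$ by at most $C\eta^{1/3}$. Let $d$ be the distance between $I$ and $J$. By Cardy's formula, the cluster of $J$ swallows all of $I$ with probability at least $c[\eta/(\eta+d+\ell)]^{1/3}$. Hence, for $\eta+d+\ell\le1$,
\begin{equation}
u_I\le1-\eta^{1/3}\big[c(\eta+d+\ell)^{-1/3}-C\big].\label{near}
\end{equation}
This proves the lemma when $d$ is less than a small constant $d_0$.

For $d\ge d_0$ we let $I$ shrink to a point, which we rotate to $1$. Let $J$ be the arc of angles $(\theta_1,\theta_2)\subset(0,2\pi)$, and let $g_t$ be the Loewner maps. Almost surely, the point $1$ is not an endpoint of the swallowed arc. By (\ref{tail}) and compactness, $u_I$ therefore converges, uniformly in the position of $I$, to
\[
u(\theta_1,\theta_2)=\EE\big[e^{\zeta\tau}|g_\tau'(1)|^{1/3}\big].
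\]
Here the derivative is zero if $1$ has been swallowed. Put $s=(\theta_1+\theta_2)/2$ and $a=(\theta_2-\theta_1)/2=\eta/2$. It suffices to show that, locally uniformly in $s\in(0,2\pi)$,
\begin{equation}
u=1+a^{1/3}F(s)+O(a^2)\qquad\text{with }F<0.\label{goal}
\end{equation}

Write $\chi(\theta)=\cot(\theta/2)$, and measure angles from $g_t(1)$. With $\beta$ a Brownian motion, the Loewner equation gives \cite{LSW2}
\[
d\theta_1=\sqrt6\,d\beta+\chi(\theta_1)\,dt,\qquad
d\theta_2=[\chi(\theta_2-\theta_1)+\chi(\theta_1)]\,dt,\qquad
d\log|g_t'(1)|=\chi'(\theta_1)\,dt.
\]
Suppose $s\le\pi$ and $a\le s/4$. While $t\le s^2/32$ and $\sqrt6|\beta_t|\le s/4$, the angle $\theta_1$ stays in $[s/4,3s/2]$, so $|g_t'(1)|\ge1-Ct/s^2$. The inequalities of Markov and Doob, with (\ref{bessel}), give
\begin{equation}
1-u\le Cs^{-2}\,\EE\min(\tau,s^2)\le C(a/s)^{1/3}.\label{low}
\end{equation}
In particular, $u\to1$ as $a\to0$.

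Let $Q=\zeta+\chi'/3$. The Markov property shows that the bounded function $u$ is a weak solution of
\[
3\partial_1^2u+\chi(\theta_2-\theta_1)\,\partial_2u+\chi(\theta_1)(\partial_1+\partial_2)u+Q(\theta_1)u=0.
\]
The final hull is the filled cluster of $J$, whichever end we explore it from. Hence $u$ is invariant under $s\mapsto2\pi-s$, and it also solves the equation with the indices $1$ and $2$ exchanged. The sum and the difference of the two equations are
\begin{align}
3(u_{ss}+u_{aa})+2\cot a\;u_a+2[\chi(\theta_1)+\chi(\theta_2)]u_s+2[Q(\theta_1)+Q(\theta_2)]u&=0,\label{S}\\
3u_{sa}+[\chi(\theta_2)-\chi(\theta_1)-\cot a]\,u_s+[Q(\theta_2)-Q(\theta_1)]u&=0.\label{D}
\end{align}
Equation (\ref{S}) is elliptic, so $u$ is smooth.

We now let the two endpoints merge. This is the fusion procedure of conformal field theory \cite{BPZ,Dubedat}, and here it can be justified directly. Equations (\ref{S}) and (\ref{D}), and the $s$ derivative of (\ref{D}), say that $V=(u,u_s,u_{ss},au_a)$ solves a linear system
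\[
a\,\partial_aV=[\mathsf R+a^2\mathsf S(s,a^2)]V,\qquad \mathsf RV=(V_4,\,V_2/3,\,V_3/3,\,V_4/3),
\]
with $\mathsf S$ analytic. The matrix $\mathsf R$ is diagonalizable, with eigenvalues $0$ and $1/3$. By the Frobenius theorem, $u=u_0(s,a^2)+a^{1/3}u_1(s,a^2)$, where $u_0$ and $u_1$ are smooth. Since $u_0(s,0)=1$, this is the expansion in (\ref{goal}). The bounds (\ref{near}) and (\ref{low}) show that
\begin{equation}
-Cs^{-1/3}\le F(s)\le-cs^{-1/3}\qquad\text{for small }s.\label{edge}
\end{equation}

Write $u_1=F+a^2G+\cdots$. The terms of order $a^{1/3}$ in (\ref{S}), and of order $a^{4/3}$ in (\ref{D}), give
\[
14G=-3F''-4\chi F'-(4Q-\tfrac29)F,\qquad 6G'=-(2\chi'+\tfrac13)F'-2Q'F.
\]
Eliminating $G$, we find
\begin{equation}
3F'''+4\chi F''+(4\zeta-1+\tfrac23\chi')F'-\tfrac29\chi''F=0.\label{ode}
\end{equation}
As a check, replacing $\zeta$ by the four-arm exponent $5/4$ makes $\sin^{4/3}(s/2)$ a solution.

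For $0<s<\pi$, put $z=\sin^2(s/2)$ and $\vartheta=z\,d/dz$. Then $d/ds=\chi\vartheta$, $\chi^2=(1-z)/z$ and $\chi'=-1/(2z)$. Equation (\ref{ode}) becomes the hypergeometric equation
\[
(\vartheta+\tfrac13)(\vartheta+\tfrac16)(\vartheta-\tfrac23)F=z\,\vartheta\big[(\vartheta+\tfrac23)^2-\mu^2\big]F,
\qquad \mu^2=\frac{1+12\zeta}{9}=\frac54.
\]
The solution that behaves like $z^{-1/3}$ is excluded by (\ref{edge}). The other two are
\[
F_+=\sum_{j\ge0}A(j+\tfrac23)\,z^{j+2/3},\qquad F_-=\sum_{j\ge0}A(j-\tfrac16)\,z^{j-1/6},
\]
where
\[
A(\xi)=\frac{\Gamma(\xi)\,\Gamma(\xi+\frac23+\mu)\,\Gamma(\xi+\frac23-\mu)}{\Gamma(\xi+\frac13)\,\Gamma(\xi+\frac76)\,\Gamma(\xi+\frac43)}.
\]
All these coefficients are positive, and $A(\xi)\sim\xi^{-3/2}$. Consequently $dF_+/ds$ and $dF_-/ds$ both tend to $\sqrt\pi$ as $s\uparrow\pi$. Symmetry forces $F'(\pi)=0$, so $F$ is a multiple of $F_+-F_-$. By (\ref{edge}), the multiple is positive.

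It remains to show that $F_+<F_-$ for $0<z\le1$. The trigamma function is convex and decreasing, so $A$ is log-convex for $\xi\ge11/6$. Hence $f(\xi)=A(\xi)z^{\xi-2/3}$ is convex there, and for $j\ge2$,
\[
f(j+\tfrac23)-f(j+\tfrac56)\le\tfrac16\big[f(j-\tfrac16)-f(j+\tfrac56)\big].
\]
The right side telescopes, which leaves
\[
z^{-2/3}(F_+-F_-)\le f(\tfrac23)+f(\tfrac53)-f(-\tfrac16)-f(\tfrac56)-\tfrac56f(\tfrac{11}6).
\]
The ratio $A(\xi+1)/A(\xi)$ equals $6/7$, $15/91$ and $19/198$ at $\xi=-1/6$, $5/6$ and $2/3$, respectively. Dividing by $A(-1/6)$, we see that it suffices to have
\begin{equation}
\omega\Big(1+\frac{19}{198}z\Big)-z^{-5/6}-\frac67z^{1/6}-\frac{75}{637}z^{7/6}<0,\label{sign}
\end{equation}
where
\[
\omega=\frac{A(2/3)}{A(-1/6)}=\frac{\Gamma(\frac23)\,\Gamma(\frac16)^2}{30\,\Gamma(\frac56)^2}\;\frac{|\cos\pi\mu|}{\pi}\;\Gamma(\tfrac43+\mu)\,\Gamma(\tfrac43-\mu).
\]
The derivative of the left side of (\ref{sign}) is at least $\frac56-\frac17-\frac{25}{182}>0$ on $(0,1]$, so only $z=1$ needs checking. With $\mu=\sqrt5/2$, standard tables \cite{AS} give
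\begin{gather*}
\Gamma(\tfrac23)<1.3542,\qquad\Gamma(\tfrac16)<5.5664,\qquad\Gamma(\tfrac56)>1.1287,\\
|\cos\pi\mu|<0.9321,\qquad\Gamma(\tfrac43+\mu)<1.286,\qquad\Gamma(\tfrac43-\mu)<4.25.
\end{gather*}
Thus $\omega<1.79$. At $z=1$, the left side of (\ref{sign}) is less than
\[
1.79\cdot\frac{217}{198}-\frac{1258}{637}<1.962-1.974<0.
\]
This proves (\ref{goal}) and Lemma 1, and completes the proof of the Theorem.

\section{Conclusions}

We have determined the tail of the mass invaded between two sites of the triangular lattice. For every fixed extraction pressure below the threshold, the exponent is $\alpha=132/91$, and the amplitude grows as $r^{3/4}$ up to subpolynomial factors. This value lies two quoted error bars above the estimate of Ref.~\cite{Araujo}. The critical exponent $96/91$ and the location of the crossover, which that work obtained from scaling arguments, are now proved on this lattice. In addition, the crossover includes a drop in probability.

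The exponent is set by gates near the wells, because no growth rule that explores the medium step by step can avoid a critical arm well enough to change it. The inequality behind this statement holds with little room, as the check of (\ref{sign}) shows. The exact avoidance exponent of the invasion itself remains open.

Our estimates concern the cumulative distribution, up to factors $m^{o(1)}$. They fix the value of $\alpha$ in any power law for $P(M)$, but we have not proved pointwise asymptotics for $\PP(M=m)$. The value for site percolation on the square lattice, used in the simulations, follows only if one assumes universality. Finally, the bound on the second mechanism is specific to the plane, and it gives no reason to expect $\alpha=\tau_F+\sigma-1$ in three dimensions.

\end{document}
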